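\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\title{Existentially closed fields with partially commuting operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Tt}{\mathcal{T}}

\begin{document}
\begin{abstract}
Given a finite graph, consider fields with one operator for each vertex, such that adjacent operators commute. For derivations and automorphisms in characteristic $0$, we prove that this theory has a model companion if and only if the graph is chordal and no two automorphisms are adjacent. For iterative Hasse-Schmidt derivations in positive characteristic, it has one if and only if the graph is complete. The existence in characteristic $0$ comes from a theorem on amalgams of formal groups along a tree.
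\end{abstract}
\maketitle

\section{Introduction}
\noindent
This paper is about the commutation laws which can be imposed on operators on fields without losing the model companion. Hoffmann and Kowalski \cite{HK} found model companions for the actions of one formal group. In Section 6 of their paper, they raise the problem of treating more general iterative systems of operators, including automorphisms. We consider the systems in which some prescribed pairs of operators commute and no other relations are imposed. Such a system is described by a finite graph $\Gamma$, whose vertices are the operators and whose edges are the commuting pairs. Recall that $\Gamma$ is \emph{chordal} if it has no induced cycle of length at least $4$. Our main result (Theorem \ref{main}) is the following classification.
\begin{itemize}
\item For derivations and automorphisms in characteristic $0$, a model companion exists \emph{if and only if $\Gamma$ is chordal and no two automorphisms are adjacent}.
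\item For iterative Hasse-Schmidt derivations (\emph{HS-derivations} below) in characteristic $p>0$, it exists \emph{if and only if $\Gamma$ is complete}.
\end{itemize}

Several known theorems are instances of the first statement. Complete graphs of derivations were treated by McGrail \cite{McG} and by Pierce \cite{Pie}. One automorphism gives ACFA \cite{CH}. It may also commute with one derivation \cite{Bus} or with several commuting ones \cite{LS}. Graphs without edges are covered by Moosa and Scanlon \cite{MS}. The closest earlier result is due to Le\'on S\'anchez and Moosa \cite{LSM}, and it covers a complete graph of derivations joined to a graph without edges. On the negative side, Hrushovski showed that two commuting automorphisms have no model companion (see \cite{Kik,BK3,BK4}). The paths
$$\delta_1-\sigma-\delta_2,\qquad \delta_1-\delta_2-\delta_3-\delta_4$$
are small graphs for which existence appears to be new. The square gives four derivations without a model companion, and we know of no earlier example of this kind. The positive half of the second statement is due to Ziegler \cite{Zie} and is a case of \cite{HK}. Our contribution there is that no commutation relation can be dropped.

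We prove existence in a more general form (Theorem \ref{tree}). It applies to any finite tree of finite-dimensional Lie algebras, each of which may come with a commuting automorphism. For a single Lie algebra this is Yaffe's theorem \cite{Yaf} (see also \cite{DLS}). The analogous statement for trees of finite groups is false \cite{BK3}, and the source of the trouble there is the reducibility of fibre products. We deal with that point in Proposition \ref{lift}.

Our tools have classical origins. Section \ref{sectri} adapts the Ritt--Kolchin method of rankings \cite{Kol}, in the spirit of the Chevalley theorems of Kac \cite{Kac} and Wibmer \cite{Wib}. The link between model companions and coherent rings is due to Eklof and Sabbagh \cite{ES}. Chordal graphs entered the study of coherence through Droms \cite{Dro}, see \cite{KMP} for Lie algebras.

Here is the plan. Section \ref{secdef} fixes the terminology. Section \ref{secalg} contains the algebra, which is used in Section \ref{secmc} to construct the model companions. Section \ref{secneg} gives the obstructions and the classification. Section \ref{secrem} lists what remains open.

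\subsection{Formal groups and chordal graphs}
In characteristic $0$, an iterative HS-derivation has the form $(\delta^i/i!)_i$ for a derivation $\delta$. More generally, an $F$-derivation in the sense of \cite{HK} is an action of the Lie algebra of the formal group $F$. A chordal graph is obtained by gluing complete graphs along a tree. Hence the corresponding operators are obtained by amalgamating groups of the form $F$ or $F\times\Zz$ along a tree. Each of these groups has good finiteness properties, but the amalgam is usually not Noetherian. So we will describe a solution of a system of equations by finitely many data at each vertex. The main task is to show that these data still agree along the edges after the parameters have been specialized.

\section{Definitions, notation and conventions}\label{secdef}
\noindent
We fix a perfect field $k$. It has characteristic $0$ unless we say otherwise. Fields and rings are commutative $k$-algebras, and operators are $k$-linear. Our languages have constants for $k$ and symbols for the inverses of automorphisms. An inductive theory has a model companion if and only if its existentially closed (\emph{e.c.}) models are closed under ultraproducts.

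\begin{definition}
Let $\Gamma$ be a finite graph with each vertex labelled ``iterative HS-derivation'' or ``automorphism''. A \emph{$\Gamma$-field} is a field with an operator of the given kind for each vertex, such that adjacent operators commute. In characteristic $0$, we identify iterative HS-derivations with derivations.
\end{definition}

\begin{definition}
\begin{enumerate}
\item A \emph{block} is a pair $G=(L,\Sigma)$, where $L$ is a finite-dimensional Lie algebra over $k$, and $\Sigma$ is trivial or is an infinite cyclic group $\langle\sigma\rangle$. We write $(L',\Sigma')\leqslant G$ if $L'$ is a subalgebra of $L$ and $\Sigma'\in\{1,\Sigma\}$.
\item A \emph{$G$-ring} is a ring on which $L$ acts by derivations and $\Sigma$ acts by automorphisms commuting with $L$.
\item A \emph{tree of blocks} $\Tt$ is a finite tree with a block $G_v=(L_v,\Sigma_v)$ for each vertex $v$, a block $G_e=(L_e,\Sigma_e)$ for each edge $e$, and an identification $G_e\leqslant G_v$ for each end $v$ of $e$.
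\item A \emph{$\Tt$-field} is a field with a $G_v$-structure for each $v$, such that the two induced $G_e$-structures agree for each $e$.
\end{enumerate}
\end{definition}

We write $R\{x\}_G$ for the $G$-ring generated by $x$ over $R$, and $K\langle x\rangle_G$ for the $G$-field generated by $x$ over $K$. If $A$ is a $G$-domain and $0\neq h\in A$, then $A_h$ is obtained by inverting the \emph{whole $\Sigma$-orbit} of $h$. Given a $G$-field $K$, a statement holds \emph{for large $R$} if it holds for all $G$-subrings $R\subseteq K$ containing a suitable finite set.

The following standard facts will be used.
\begin{itemize}
\item[(F1)] A minimal prime $\mathfrak p$ is stable under every derivation $\delta$, because the kernel of $a\mapsto\sum_i(\delta^ia\bmod\mathfrak p)t^i/i!$ is a $\delta$-stable prime inside $\mathfrak p$. So the residue field of a $G$-ring at a $\Sigma$-invariant minimal prime is a $G$-field. Applied to a tensor product, this shows that $L$-fields can be amalgamated.
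\item[(F2)] Derivations extend uniquely to algebraic extensions. Hence any extension of the automorphisms of a $\Tt$-field to its algebraic closure gives a $\Tt$-field.
\item[(F3)] Under a flat map, minimal primes contract to minimal primes. For any ring map, a prime which is minimal in its fibre over a minimal prime is minimal.
\end{itemize}

\section{Extensions and specializations of $G$-fields}\label{secalg}

\subsection{Free extensions}
\begin{lemma}\label{extblock}
Let $G'\leqslant G$, let $K$ be an algebraically closed $G$-field, and let $N$ be a $G'$-field extension of $K$. Then $N$ is a $G'$-subfield of a $G$-field extension of $K$.
\end{lemma}
\begin{proof}
We first enlarge $L'$ to $L$. Let $P$ be the universal $L$-ring with an $L$-homomorphism from $K$ and an $L'$-homomorphism from $N$ which agree on $K$. It exists by generators and relations. By universality, $\Sigma'$ acts on $P$ and commutes with $L$. So it is enough to show that $P$ is a polynomial ring over $N$.

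For a ring $\Omega$, let $\Omega^L=\Hom_k(U(L),\Omega)$, with the convolution product and the action $(\partial f)(u)=f(u\partial)$. Ring maps from an $L$-ring to $\Omega$ correspond to $L$-homomorphisms to $\Omega^L$. Let $\partial_1,\dots,\partial_c$ be a basis of a complement of $L'$ in $L$, and let $C$ be the span of the ordered monomials $\partial^\beta$. By the Poincar\'e--Birkhoff--Witt theorem, $U(L)\cong C\otimes U(L')$ as coalgebras and as right $U(L')$-modules. Hence $\Omega^L\cong(\Omega[[t_1,\dots,t_c]])^{L'}$ as $L'$-rings.

It follows that ring maps $P\to\Omega$ correspond to ring maps $\varphi:N\to\Omega[[t]]$ such that $\varphi(a)=\sum_\beta\varphi_0(\partial^\beta a)t^\beta/\beta!$ for $a\in K$, where $\varphi_0$ is the constant term of $\varphi$. Given $\varphi_0$, the higher coefficients of $\varphi$ can be chosen arbitrarily on a transcendence basis of $N/K$, and they determine $\varphi$ by Hensel's lemma. Thus $P$ is a polynomial ring over $N$.

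It remains to add $\sigma$ when $L'=L$ and $\Sigma'\neq\Sigma$. We use Hrushovski's construction from \cite[Section 2.1]{BK2}. Let $N_n$ be $N$ regarded as a $K$-algebra through $\sigma^{-n}$. The tensor product of the $N_n$ ($n\in\Zz$) over $K$ is an $L$-domain, since $K$ is algebraically closed. The shift extends $\sigma$ and commutes with $L$.
\end{proof}

\begin{lemma}\label{glue}
Let $\Tt$ be a tree of blocks.
\begin{enumerate}
\item Let $G'\leqslant G_w$ for a vertex $w$. Any $G'$-field extension of an algebraically closed $\Tt$-field $K$ is a $G'$-subfield of an algebraically closed $\Tt$-field extension of $K$.
\item Let $v$ be a leaf with edge $e$, and let $\Tt'=\Tt\setminus\{v\}$. Suppose that a $G_e$-field $N$ has $G_e$-subfields $\Omega$ and $M$, where $\Omega$ is an algebraically closed $\Tt'$-field and $M$ is an algebraically closed $G_v$-field. Then $N$ is contained in an algebraically closed $\Tt$-field which extends the $\Tt'$-field $\Omega$ and the $G_v$-field $M$.
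\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the number of vertices. For one vertex, (1) is Lemma \ref{extblock} with (F2).

For (2), apply (1) alternately to $\Tt'$ and to $G_v$. We get a chain of algebraically closed $G_e$-fields $N_1\subseteq N_2\subseteq\cdots$ containing $N$, such that $\Omega\subseteq N_1\subseteq N_3\subseteq\cdots$ are $\Tt'$-extensions and $M\subseteq N_2\subseteq N_4\subseteq\cdots$ are $G_v$-extensions. We take the union.

For (1), choose a leaf $v\neq w$ and embed the given field in an algebraically closed $\Tt'$-extension $\Omega$ of $K$. Then apply (2) with $N=\Omega$ and $M=K$.
\end{proof}

\subsection{Triangular relations}\label{sectri}
For the rest of Section \ref{secalg}, we fix:
\begin{itemize}
\item blocks $G'=(L',\Sigma')\leqslant G=(L,\Sigma)$ and a $G$-field $K$;
\item a finite tuple $x=(x_1,\dots,x_r)$ in a $G$-field extension of $K$, and a subtuple $y$, possibly empty;
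\item a basis $\partial_1,\dots,\partial_m$ of $L$ whose first $l$ elements span $L'$.
\end{itemize}
A \emph{variable} is a triple $u=(n,\alpha,i)$ with $n\in\Nn$, $\alpha\in\Nn^m$ and $1\leqslant i\leqslant r$, where $n=0$ if $\Sigma$ is trivial. Its value at $x$ is $u(x)=\sigma^n\partial^\alpha x_i$. The \emph{weight} of $u$ is $\alpha_{l+1}+\dots+\alpha_m$, increased by $1$ if $x_i$ is not in $y$, and increased by $n$ if $\Sigma'\neq\Sigma$. We order the variables lexicographically by
$$(\text{weight},\ |\alpha|,\ \alpha,\ i,\ n).$$
This is a well-order. It is preserved by the translations $u\mapsto u+\theta$, where $\theta=(n',\beta)$ is added to $(n,\alpha)$. The variables of weight $0$ form an initial segment, and they generate $K\{y\}_{G'}$ up to negative powers of $\sigma$.

Both $L$ and $\sigma$ act on polynomials over $K$ in these variables, compatibly with evaluation. For $\theta=(n,\beta)$ we write $\theta P=\sigma^n\partial^\beta P$. Reordering a monomial in $U(L)$ produces correction terms of smaller degree. It does not raise the weight, since $L'$ is a subalgebra. Therefore, if $P$ involves only variables $\leqslant u$ and $\beta\neq0$, then
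\begin{equation}\label{linear}
\theta P=\sigma^n(\partial P/\partial u)\cdot(u+\theta)+(\text{a polynomial in variables}<u+\theta).
\end{equation}
Let $d(u)$ be the degree of $u(x)$ over $K(v(x):v<u)$. We call $u$ \emph{algebraic} or \emph{transcendental} according as $d(u)$ is finite or not.

\begin{lemma}\label{tri}
There are a finite set $U$ of variables, a polynomial $H$ with $H(x)\neq0$, and polynomials $P_u$ for all algebraic $u$, with the following properties.
\begin{enumerate}
\item The algebraic variables are exactly the translates of the elements of $U$. Each $P_u$ equals $\theta P_{u_0}$ for some $u_0\in U$ and $\theta$ with $u=u_0+\theta$.
\item The polynomial $P_u$ involves only variables $\leqslant u$, has degree $d(u)$ in $u$, and vanishes at $x$. Its leading coefficient $I_u$ divides some $\sigma^nH$.
\end{enumerate}
The coefficients of $H$ and of the $P_{u_0}$ ($u_0\in U$) can be taken in any given subring with fraction field $K$.
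\end{lemma}
\begin{proof}
Apply Dickson's lemma to the pairs $(u,d(u))$ with $u$ algebraic. We get a finite set $U$ of algebraic variables such that each algebraic $u$ equals $u_0+\theta$ with $u_0\in U$ and $d(u_0)\leqslant d(u)$. For $u_0\in U$, let $P_{u_0}$ be the minimal polynomial of $u_0(x)$ with denominators cleared. Let $H$ be the product of all $I_{u_0}$ and all $\partial P_{u_0}/\partial u_0$. Then $H(x)\neq0$, since the characteristic is $0$.

For $\theta=(n,0)$, the polynomial $\theta P_{u_0}$ has degree $d(u_0)$ in $u_0+\theta$, with leading coefficient $\sigma^nI_{u_0}$. For other $\theta$, it has degree $1$ by \eqref{linear}, with leading coefficient $\sigma^n(\partial P_{u_0}/\partial u_0)$. So all translates of $u_0$ are algebraic. If $u=u_0+\theta$ and $d(u_0)\leqslant d(u)$, the degree of $\theta P_{u_0}$ in $u$ must be $d(u)$, and we take it as $P_u$.
\end{proof}

\begin{prop}\label{flat}
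There is a non-zero multiple $h\in K\{x\}_G$ of $H(x)$ such that the following hold for large $R$.
\begin{enumerate}
\item The field $\Frac R\{x\}_G$ is linearly disjoint from $K$ over $\Frac R$.
\item Let $f:R\to N$ be a $G$-homomorphism to a $G$-field. Suppose that a tuple $x'$ in $N$ satisfies $P^f_{u_0}(x')=0$ for $u_0\in U$, and $H^f(x')\neq0$. Then $f$ extends to a $G$-homomorphism $R\{x\}_G\to N$ taking $x$ to $x'$.
\item The ring $(R\{x\}_G)_h$ is flat over $R$ and over $R\{y\}_{G'}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $R$ contain the coefficients of $H$ and of the $P_{u_0}$. Put $I_u=1$ for transcendental $u$, and let
$$A_{<u}=R[v(x),I_v(x)^{-1}:v<u],\qquad A^+=R[v(x):v\text{ a variable}].$$
Define $A_{\leqslant u}$ similarly. It is obtained from $A_{<u}[I_u(x)^{-1}]$ by adjoining an indeterminate or a root of $P_u$. It is free over that ring, with basis the powers $u(x)^j$ for $j<d(u)$. We also have $R\{x\}_G=\bigcup_j\sigma^{-j}A^+$.

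The element $u(x)$ has the same degree over $\Frac A_{<u}$ as over $K\cdot\Frac A_{<u}$. By transfinite induction, $\Frac A^+$ is linearly disjoint from $K$ over $\Frac R$. Applying $\sigma^{-j}$ gives (1).

In (2), we have $P_u^f(x')=0\neq I_u^f(x')$ for all algebraic $u$. So $v(x)\mapsto v(x')$ defines a ring map on each $A_{\leqslant u}$, by induction. On $A^+$ this map commutes with $L$ and $\sigma$, as one checks on the generators. It extends to $R\{x\}_G$ because $\sigma$ is invertible on $N$.

For (3), let $h\in A^+$ be a non-zero multiple of $H(x)$, and put $A_h^+=A^+[(\sigma^nh)^{-1}:n\geqslant0]$. This is a localization of $\bigcup_uA_{\leqslant u}$, which is flat over each $A_{<u}$. So $A_h^+$ is flat over $R$ and over
$$B^+=R[v(x):v\text{ has weight }0].$$
Moreover, $(R\{x\}_G)_h=\bigcup_j\sigma^{-j}A_h^+$. A directed union of flat extensions is flat. This gives flatness over $R$. It also finishes the proof when $\Sigma'=\Sigma$, since then $R\{y\}_{G'}=\bigcup_j\sigma^{-j}B^+$.

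If $\Sigma'\neq\Sigma$, then $R\{y\}_{G'}=B^+$, and it is enough to make $\bigcup_j\sigma^{-j}A_h^+$ flat over $A_h^+$. As an $L$-ring, $A^+$ is generated by $x$ over $\sigma A^+$. Apply what we have proved to the block $(L,1)$ and the fraction field of $\sigma(K[v(x):v])$, taking the coefficients in this last ring. We get a non-zero $h_1\in K[v(x):v]$ such that $A^+[h_1^{-1}]$ is flat over $\sigma A^+$ for large $R$. With $h=H(x)h_1$, the ring $A_h^+$ is flat over $\sigma A_h^+$. So each step of the union is flat.
\end{proof}

\subsection{Invariant generic points}
In this subsection, we assume that $\Sigma'=\Sigma$. We put $F=K\langle y\rangle_{G'}$ and take $h$ from Proposition \ref{flat}. We first reduce to a problem without derivations.

\begin{lemma}\label{core}
Let $g\in K\{x\}_G$ be a non-zero multiple of $h$. There is a finite tuple $z$ in $(K\{x\}_G)_g$ such that, for large $R$, the ring $(R\{x\}_G)_g$ is flat over $R\{y\}_{G'}[\Sigma z]$ with geometrically integral fibres.
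\end{lemma}
\begin{proof}
Shifting a factor of $g$ by $\sigma$ does not change the localization. So we may assume that $g=(HH_1)(x)$ for a polynomial $H_1$.

Call $(\alpha,i)$ the \emph{column} of the variable $(n,\alpha,i)$. The weight does not depend on $n$, so the columns are well-ordered compatibly with the variables. For a fixed column $q$, the polynomials $P_u$ with $u$ in $q$ are $\sigma$-shifts of finitely many polynomials. Hence they involve finitely many columns, all $\leqslant q$. By K\"onig's lemma, there is a finite set $Q$ of columns such that:
\begin{itemize}
\item $Q$ contains the columns occurring in $U$, $H$ and $H_1$;
\item if $u$ is algebraic with column in $Q$, then $P_u$ involves only columns from $Q$.
\end{itemize}
Let $z$ consist of $g^{-1}$ and the elements $\partial^\alpha x_i$ for $(\alpha,i)\in Q$. Put $C^+=B^+[\sigma^nz:n\geqslant0]$. Let $X$ be the set of transcendental variables of positive weight with column outside $Q$.

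We claim that $A_g^+$ is the polynomial ring over $C^+$ in the values of $X$. If $u$ is algebraic with column outside $Q$, then $P_u$ is linear in $u$ by \eqref{linear}, and $I_u(x)$ is a unit of $C^+$. By induction, the values of $X$ generate $A_g^+$ over $C^+$. By the choice of $Q$ and induction again, $C^+$ is algebraic over the ring generated by $R$ and the values of the transcendental variables outside $X$. The values of all transcendental variables are algebraically independent over $K$, so the claim follows.

The extension in the statement is the union of the extensions $\sigma^{-j}C^+\subseteq\sigma^{-j}A_g^+$. Hence it is flat, and its geometric fibres are direct limits of domains.
\end{proof}

\begin{cor}\label{fg}
The relative algebraic closure $E$ of $F$ in $K\langle x\rangle_G$ is a finitely generated $G'$-field extension of $F$.
\end{cor}
\begin{proof}
Clearly $E$ is a $G'$-field. By Lemma \ref{core} with $R=K$, we have $E\subseteq F(\Sigma z)$. Apply Proposition \ref{flat}(1) to the block $(0,\Sigma)$ and the tuple $z$ over $E$. We get a finite tuple $c$ in $E$ such that $F(\Sigma z)$ is linearly disjoint from $E$ over $F(\Sigma c)$. Thus $E=F(\Sigma c)$.
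\end{proof}

\begin{prop}\label{lift}
Assume that $K\langle x\rangle_G$ is regular over $F$. Let $g\in K\{x\}_G$ be a non-zero multiple of $h$. There is a non-zero $b\in K\{y\}_{G'}$ such that the following holds for large $R$. Let $f$ be a $\Sigma$-homomorphism from $B=R\{y\}_{G'}$ to an algebraically closed $\Sigma$-field $\Omega$, with $f(b)\neq0$. Then
$$(R\{x\}_G)_g\otimes_B\Omega$$
has a $\Sigma$-invariant minimal prime. If $\Sigma$ is trivial, it has exactly one minimal prime.
\end{prop}
\begin{proof}
Take $z$ from Lemma \ref{core} and put $C=B[\Sigma z]$. By that lemma and (F3), the minimal primes of our ring correspond $\Sigma$-equivariantly to those of $C\otimes_B\Omega$. So we consider the latter ring.

Apply Lemma \ref{tri} to $z$ over $F$, for the blocks $(0,1)\leqslant(0,\Sigma)$ and the empty subtuple, with coefficients in $K\{y\}_{G'}$. From now on, $U$, $P_u$ and $H$ refer to this application. The variables are pairs $(n,i)$, ordered first by $n$. Choose $t$ such that $H$ and the $P_{u_0}$ involve only variables with $n\leqslant t$, where $t=0$ if $\Sigma$ is trivial. Let $V$ be the locus of $Z=(z,\dots,\sigma^tz)$ over $F$. If $\Sigma\neq1$, let $W\subseteq V\times V^\sigma$ be the locus of $(Z,\sigma Z)$. In that case, the number $s$ of transcendental variables with a given $n\geqslant t$ does not depend on $n$, and $\dim W=\dim V+s$.

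Fix equations for $V$ and $W$ over $K\{y\}_{G'}$, and describe $V^\sigma$ by the $\sigma$-images of the equations of $V$. By regularity, the following hold over the algebraic closure of $F$.
\begin{itemize}
\item The variety $V$ is irreducible. The $P_{u_0}$ vanish on it, and $H$ does not vanish identically on it.
\item If $\Sigma\neq1$, then $W$ is irreducible and projects dominantly to $V$ and to $V^\sigma$. It satisfies the equations identifying the common coordinates of $Z$ and $\sigma Z$.
\end{itemize}
These statements, and the values of the dimensions, are first-order conditions on the coefficients (see \cite{DS} for irreducibility). By quantifier elimination for algebraically closed fields, there is a non-zero $b\in K\{y\}_{G'}$ such that they remain true for the specialized varieties $V_f,W_f$ whenever $f(b)\neq0$.

Suppose that $\Sigma$ is trivial. The spectrum of $C\otimes_B\Omega$ is a closed subset of $V_f$, and it contains the generic point by Proposition \ref{flat}(2). So it is irreducible.

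Suppose that $\Sigma\neq1$. We use the usual prolongation of a difference kernel \cite{Coh}. Let $(Z',Z'')$ be a generic point of $W_f$, and put $F_0=\Omega(Z')$ and $F_1=\Omega(Z',Z'')$. Then $\sigma$ extends to an embedding $F_0\to F_1$ with $Z'\mapsto Z''$. Given $\sigma:F_{j-1}\to F_j$, extend it to $F_j$ so that $\sigma F_j$ is algebraically independent from $F_j$ over $\sigma F_{j-1}$, and let $F_{j+1}=F_j\cdot\sigma F_j$. The inversive closure of $\bigcup_jF_j$ is a $\Sigma$-field $\Omega(\Sigma z')$, where $Z'=(z',\dots,\sigma^tz')$. For all $j\geqslant0$ we have
\begin{equation}\label{trdeg}
\operatorname{trdeg}_\Omega\Omega(z',\dots,\sigma^{t+j}z')=\dim V+js.
\end{equation}
By Proposition \ref{flat}(2), $z\mapsto z'$ defines a $\Sigma$-homomorphism $C\otimes_B\Omega\to\Omega(\Sigma z')$. Its kernel $\mathfrak q$ is a $\Sigma$-invariant prime.

Let $\mathfrak q'\subseteq\mathfrak q$ be a prime. It contains no shift of any $I_u(z)$. Hence, modulo $\mathfrak q'$, the relations $P_u$ and their shifts show that the ring $\Omega[\sigma^iz,\dots,\sigma^{i+t+j}z]$ has dimension at most $\dim V+js$, for every $i\in\Zz$. By \eqref{trdeg}, it has exactly this dimension modulo $\mathfrak q$. So $\mathfrak q'$ and $\mathfrak q$ agree on all these rings, and $\mathfrak q$ is minimal.
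\end{proof}

\section{Model companions}\label{secmc}
\noindent
We fix a tree of blocks $\Tt$, and we write $v$ and $e$ instead of $G_v$ and $G_e$ in subscripts. The next result says that the consistency of a system always follows from a first-order condition on parameters.

\begin{prop}\label{cert}
Let $K$ be an algebraically closed $\Tt$-field. Let $\varphi(x,a)$ be a quantifier-free formula, with parameters $a$ in $K$, which has a solution in a $\Tt$-field extension of $K$. Then there are a finite tuple $c$ in $K$ extending $a$, and a quantifier-free formula $\psi$ true of $c$, with the following property.
\begin{itemize}
\item[$(*)$] If $K'$ is an algebraically closed $\Tt$-field and $K'\models\psi(c')$, then $\varphi(x,a')$ has a solution in a $\Tt$-field extension of $K'$. Here $a'$ is the part of $c'$ corresponding to $a$.
\end{itemize}
\end{prop}
\begin{proof}
After choosing a disjunct and adding unknowns, we may assume that $\varphi$ is a conjunction of polynomial equations and of equations $Dx_i=x_j$, where each $D$ is an operator from one vertex block. Let $x$ now denote a solution. Choose a root of the tree. For any other vertex $v$, let $e(v)$ be the edge to its parent. Call $v$ \emph{linked} if it is not the root and $\Sigma_{e(v)}\neq1$.

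\medskip\noindent\textbf{Step 1: generators.}
Working from the leaves to the root, we choose finite tuples $x_v$ and $y_e$ such that:
\begin{itemize}
\item they all contain $x$, and $y_e\subseteq x_v$ for both ends $v$ of $e$;
\item if $v$ is linked and $e=e(v)$, then $K\langle x_v\rangle_v$ is regular over $K\langle y_e\rangle_e$.
\end{itemize}
At $v$, start with the tuple $x_v$ formed by $x$ and the $y_e$ for the edges to the children of $v$. If $v$ is neither linked nor the root, put $y_{e(v)}=x$. If $v$ is linked, let $y_{e(v)}\supseteq x$ generate the relative algebraic closure of $K\langle x\rangle_{e(v)}$ in $K\langle x_v\rangle_v$, using Corollary \ref{fg}. Then add $y_{e(v)}$ to $x_v$, which does not change $K\langle x_v\rangle_v$.

\medskip\noindent\textbf{Step 2: denominators.}
For each edge $e$, let $h_e^0$ come from Proposition \ref{flat} for $G_e$ and $y_e$, with the sub-block $(0,\Sigma_e)$ and the empty subtuple. We define $h_v$ and $h_e$, again from the leaves to the root. At $v$, let $g_v\in K\{x_v\}_v$ be the product of:
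\begin{itemize}
\item the $h_e$ for the edges to the children, and $h^0_{e(v)}$ if $v$ is not the root;
\item the elements given by Proposition \ref{flat} for $G_v$ and $x_v$, with each of the pairs $(G_e,y_e)$ for $e$ adjacent to $v$, and with the pair $((0,\Sigma_v),\emptyset)$.
\end{itemize}

If $v$ is linked and $e=e(v)$, take $b_v\in K\{y_e\}_e$ from Proposition \ref{lift} for $g_v$ and the pair $(G_e,y_e)$. Put $h_v=g_vb_v$ and $h_e=h_e^0b_v$.

Otherwise, take $b_v\in K$ from Proposition \ref{lift} for $g_v$ and the pair $((0,\Sigma_v),\emptyset)$. This is possible because $K$ is algebraically closed. Put $h_v=g_v$. If $v$ is not the root and $e=e(v)$, put $h_e=h^0_e$. In this case we also take $b_e\in K$ from Proposition \ref{lift} for $G_e$, $y_e$ and $h_e$, with the trivial sub-block and the empty subtuple.

\medskip\noindent\textbf{Step 3: parameters.}
Let $c$ be a finite tuple in $K$ which contains $a$, the coefficients of all the elements chosen above, and all the finite sets required for ``large $R$'' in Step 2. Put
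$$R_v=k\{c\}_v,\quad R_e=k\{c\}_e,\quad A_v=(R_v\{x_v\}_v)_{h_v},\quad A_e=(R_e\{y_e\}_e)_{h_e}.$$
Let $v$ be an end of $e$. Since $A_e$ is flat over $R_e$, the ring $A_e\otimes_{R_e}R_v$ embeds in $A_e\otimes_{R_e}K$. By Proposition \ref{flat}(1), we get
\begin{equation}\label{base}
A_e\otimes_{R_e}R_v=(R_v\{y_e\}_e)_{h_e}\subseteq A_v.
\end{equation}
This extension is flat by Proposition \ref{flat}(3).

For each $v$, apply Proposition \ref{flat}(2) to the tuple $c$ over the trivial $G_v$-field $k$. We get finitely many equations and one inequation, true of $c$, which ensure that $c\mapsto c'$ extends to a $G_v$-homomorphism $f_v:R_v\to K'$. Let $\psi$ be the conjunction of all these conditions, and of the inequations $f_v(b_v)\neq0$ for $v$ not linked and $f_v(b_e)\neq 0$ for $\Sigma_e=1$ (with $v$ an end of $e$).

Assume that $K'\models\psi(c')$. The maps $f_v$ agree on the rings $R_e$. Put
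$$A_v'=A_v\otimes_{R_v}K',\qquad A_e'=A_e\otimes_{R_e}K'.$$
By \eqref{base}, we have flat $G_e$-homomorphisms $A_e'\to A_v'$ for both ends $v$ of $e$.

\medskip\noindent\textbf{Step 4: gluing.}
We go from the root to the leaves. For a growing subtree $\Tt'$, we construct an algebraically closed $\Tt'$-extension $\Omega$ of $K'$ and $G_w$-homomorphisms of $K'$-algebras $\rho_w:A_w'\to\Omega$ for $w\in\Tt'$. Their kernels will be minimal primes, and they will agree on $A_e'$ for the edges $e$ of $\Tt'$.

If $v$ is not linked, then $A_v'$ has a $\Sigma_v$-invariant minimal prime by Proposition \ref{lift}. By (F1) and (F2), the algebraic closure $M_v$ of its residue field is a $G_v$-field. For the root, this starts the construction.

Let $v\notin\Tt'$ be a child of $w\in\Tt'$, and let $e=e(v)$. By (F3), the restriction $\rho:A_e'\to\Omega$ of $\rho_w$ has a minimal prime $\mathfrak p_e$ as its kernel. We look for a $G_e$-field $N$ containing $\Omega$ and an algebraically closed $G_v$-field $M_v$. We also need a $G_v$-homomorphism $A_v'\to M_v$ which is compatible with $\rho$ and whose kernel is a minimal prime.

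Suppose that $v$ is not linked. By Proposition \ref{lift}, $\mathfrak p_e$ is the only minimal prime of $A_e'$. By (F3), it is also the kernel of $A_e'\to M_v$, for the field $M_v$ chosen above. Using (F1), we amalgamate the $L_e$-fields $\Omega$ and $M_v$ over $\Frac(A_e'/\mathfrak p_e)$ to get $N$.

Suppose that $v$ is linked. By \eqref{base}, $\rho$ gives a $G_e$-homomorphism $B=R_v\{y_e\}_e\to\Omega$. It does not kill $b_v$, which is a unit of $A_e$. By Proposition \ref{lift}, the $G_e$-ring
$$(R_v\{x_v\}_v)_{g_v}\otimes_B\Omega=A_v'\otimes_{A_e'}\Omega$$
has a $\sigma$-invariant minimal prime $\mathfrak q$. Let $N$ be the algebraic closure of its residue field, made into a $G_e$-field by (F1) and (F2). The map $\Frac(A_e'/\mathfrak p_e)\to\Omega$ is flat, so the contraction $\mathfrak p_v$ of $\mathfrak q$ to $A_v'$ is minimal in its fibre over $\mathfrak p_e$. By (F3), $\mathfrak p_v$ is a minimal prime of $A_v'$. Being also $\sigma$-invariant, it has a $G_v$-field as its residue field. Let $M_v$ be the algebraic closure of this field in $N$. It is a $G_v$-field by (F2).

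In both cases, Lemma \ref{glue}(2) extends the construction to $\Tt'\cup\{v\}$.

At the end, we have a $\Tt$-extension $\Omega$ of $K'$. All the maps $\rho_v$ send $x$ to the same tuple $x'$, because $x\subseteq y_e$ for every $e$, and they send $a$ to $a'$. Each equation of $\varphi$ is preserved by some $\rho_v$. Hence $\Omega\models\varphi(x',a')$.
\end{proof}

\begin{theorem}\label{tree}
For every tree of blocks $\Tt$, the theory of $\Tt$-fields has a model companion.
\end{theorem}
\begin{proof}
Take the axioms for algebraically closed $\Tt$-fields, together with the sentences
$$\forall c'\,\big(\psi(c')\rightarrow\exists x\,\varphi(x,a')\big)$$
for all pairs $(\psi,\varphi)$ satisfying $(*)$. An e.c.\ $\Tt$-field is algebraically closed by (F2), so it satisfies these axioms. Conversely, every model of these axioms is e.c.\ by Proposition \ref{cert}.
\end{proof}

\begin{remark}
If all $\Sigma_v$ are trivial, then $\Tt$-fields can be amalgamated by (F1). So the model companion eliminates quantifiers. It is then stable, since a type is determined by the type of a countable tuple in the language of fields.
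\end{remark}

\section{Obstructions and the classification}\label{secneg}

\begin{lemma}\label{induced}
Let $k$ have any characteristic, and let $\Gamma'$ be an induced subgraph of $\Gamma$. If the theory of $\Gamma$-fields has a model companion, then so does the theory of $\Gamma'$-fields.
\end{lemma}
\begin{proof}
We regard $\Gamma'$-fields as $\Gamma$-fields on which the other operators are trivial. Let $K_i$ be e.c.\ $\Gamma'$-fields, and embed them in e.c.\ $\Gamma$-fields $K_i^\sharp$. Let $K\subseteq K^\sharp$ be the ultraproducts with respect to some ultrafilter. Then $K^\sharp$ is an e.c.\ $\Gamma$-field, and $K$ is existentially closed in $K^\sharp$ as a $\Gamma'$-field. In particular, $K^\sharp/K$ is regular. So for any $\Gamma'$-extension $N$ of $K$, the fraction field of $N\otimes_KK^\sharp$ is a $\Gamma$-extension of $K^\sharp$. An existential $\Gamma'$-formula over $K$ which holds in $N$ therefore holds in $K^\sharp$, and then in $K$. Thus $K$ is e.c.
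\end{proof}

\subsection{Cycles}
For $k$ of characteristic $0$, let $\mathcal H$ be the associative $k$-algebra generated by symbols $X_v$ for $v\in\Gamma$, subject to the commutation relations, with the automorphisms made invertible. Every $\Gamma$-field is an $\mathcal H$-module. For every $\mathcal H$-module $M$, the field $\Frac\Sym_k(M)$ is a $\Gamma$-field containing $M$. The next lemma adapts the argument of \cite{ES}.

\begin{lemma}\label{coherent}
Assume that the theory of $\Gamma$-fields has a model companion. Then for all $p_1,\dots,p_n\in\mathcal H$, the left module $S=\{s\in\mathcal H^n:\sum s_ip_i=0\}$ is finitely generated.
\end{lemma}
\begin{proof}
Let $K$ be e.c.\ and $y\in K^n$. We claim that the system $p_iz=y_i$ $(i\leqslant n)$ is solvable in $K$ if and only if $s\cdot y=0$ for all $s\in S$. Necessity is clear. If the condition holds, then $p_i\mapsto y_i$ defines a module map $\sum_i\mathcal Hp_i\to K$. Its pushout along the inclusion into $\mathcal H$ is a module $M\supseteq K$ containing a solution. The ring $K\otimes_{\Sym_k(K)}\Sym_k(M)$ is a polynomial ring over $K$, and its fraction field is a $\Gamma$-extension of $K$ with a solution. The claim follows.

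By compactness, there is a finite $S_0\subseteq S$ such that $S_0\cdot y=0$ implies $S\cdot y=0$ in all e.c.\ $\Gamma$-fields. Embed $\mathcal H^n/\mathcal HS_0$ in such a field and let $y$ be the image of the standard basis. We get $S=\mathcal HS_0$.
\end{proof}

\begin{prop}\label{cycle}
If $\Gamma$ is a cycle of length $n\geqslant4$, with any labels, then the theory of $\Gamma$-fields has no model companion.
\end{prop}
\begin{proof}
The argument follows Bestvina and Brady \cite{BB}, with relations modelled on those of \cite{DL}. Index the vertices by $\Zz/n$, and let $S$ be the module of relations between the elements $X_v-X_{v+1}$. We show that $S$ is not finitely generated. Grade $\mathcal H$ by $\deg X_v=1$, so that $S$ is graded. For $d\geqslant1$, put
$$s^d_v=\sum_{a+b=d}X_v^aX_{v+1}^b\qquad(a,b\geqslant0).$$
Then $s^d_v(X_v-X_{v+1})=X_v^{d+1}-X_{v+1}^{d+1}$, so $s^d\in S$.

Let $\Lambda$ be the group algebra over $k$ of the direct product of the free groups on $g_1,g_3$ and on $g_2,g_4$. It is graded by $\deg g_i=1$. Put $\bar v=\min(v,4)$ for $1\leqslant v\leqslant n$. Then $X_v\mapsto g_{\bar v}$ defines a graded homomorphism $\pi:\mathcal H\to\Lambda$. The product of the two Cayley trees is contractible, so its chain complex gives an exact sequence
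$$0\to\bigoplus_{i\in\Zz/4}\Lambda e_{i,i+1}\xrightarrow{\ \partial\ }\bigoplus_{i\in\Zz/4}\Lambda e_i\xrightarrow{\ \partial\ }\Lambda,$$
where $\partial e_i=g_i-1$ and $\partial e_{i,i+1}=(g_i-1)e_{i+1}-(g_{i+1}-1)e_i$. For $s\in S$, the chain $\sum_v\pi(s_v)(e_{\overline{v+1}}-e_{\bar v})$ is a cycle. Hence it equals $\partial\Phi(s)$ for a unique $\Phi(s)$. The map $\Phi$ is additive, and $\Phi(rs)=\pi(r)\Phi(s)$ for $r\in\mathcal H$.

Suppose that $S$ is finitely generated. Choosing homogeneous generators, we find a constant $c$ with the following property: if $s\in S$ is homogeneous of degree $d$, then all group elements occurring in $\Phi(s)$ have degree at least $d-c$. On the other hand, a telescoping computation gives
$$\Phi(s^d)=\sum_{i\in\Zz/4}\ \sum_{a+b<d}g_i^ag_{i+1}^b\,e_{i,i+1}.$$
This has terms of degree $0$, a contradiction for $d>c$. We conclude by Lemma \ref{coherent}.
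\end{proof}

\subsection{Commuting automorphisms}
The next result is Hrushovski's theorem. We include a proof because our base field is arbitrary.

\begin{prop}\label{twoaut}
The theory of fields over $k$ with two commuting automorphisms has no model companion.
\end{prop}
\begin{proof}
Let $n\geqslant2$ be a power of $2$, and let $K_n=k(x_{a,b}:0\leqslant a,b<n)$. Let $\sigma$ increase $a$ by one and $\tau$ increase $b$ by one, except that
$$\sigma x_{n-1,b}=-x_{0,b},\qquad\tau x_{a,n-1}=x_{a,0}^{-1}.$$
These automorphisms commute. Embed $K_n$ in an e.c.\ model $N_n$. For $P=\prod_{a,b}x_{a,b}$ and $w=\prod_ax_{a,0}$, we have $\sigma P=P$, $\tau P=P/w^2$ and $\sigma w=-w$. If $r^2=\pm P$ in $N_n$, then $\sigma r=\pm r$ and $\tau r=\pm r/w$, so $\sigma\tau r=-\tau\sigma r$. This is impossible.

The elements $x_{a,b}$ define an equivariant map $\mathbb F_2[(\Zz/n)^2]\to N_n^\times/\pm(N_n^\times)^2$. We have shown that its kernel does not contain the sum of all the group elements. Every non-zero ideal in the group algebra of a $2$-group over $\mathbb F_2$ contains this sum. So the $x_{a,b}$ are independent modulo $\pm$squares in $N_n$.

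Let $N$ be a non-principal ultraproduct of the $N_n$, and let $x\in N$ be given by the elements $x_{0,0}$. The elements $\sigma^a\tau^bx$, for $(a,b)\in\Zz^2$, are independent modulo squares. By Kummer theory, we can adjoin a square root of each of them and let $\sigma,\tau$ shift these roots. Since $x$ is not a square in $N$, the model $N$ is not e.c.
\end{proof}

\subsection{Positive characteristic}
The following obstruction is an iterative version of \cite[Prop.\ 7.2]{MS}.

\begin{prop}\label{charp}
If $k$ has characteristic $p>0$, then the theory of fields with two iterative HS-derivations $(D_i),(E_i)$, not required to commute, has no model companion.
\end{prop}
\begin{proof}
For a model $K$, let $C$ be the set of $c\in K$ such that $D_1wc=E_1wc=0$ for all words $w$ in the operators, including the empty word. Then $C$ is a subfield which contains $K^p$ and is stable under the operators. On $C$, we have $D_j=E_j=0$ for $p\nmid j$, and $(D_{pi})_i$, $(E_{pi})_i$ are iterative HS-derivations. As in \cite[Section 4.2]{HK}, the formulas
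$$D_i(a)=D_{pi}(a^p)^{1/p},\qquad E_i(a)=E_{pi}(a^p)^{1/p}$$
extend the structure from $K$ to $C^{1/p}$. So $C=K^p$ if $K$ is e.c. Assume that a model companion exists. By compactness, there is $n\geqslant1$ such that the words of length less than $2n$ suffice to define $C$ in all e.c.\ models.

Let $M$ be the $k$-vector space with basis $m_0,\dots,m_{2n},m'$, and put
$$D_pm_{2j}=m_{2j+1},\qquad E_pm_{2j+1}=m_{2j+2}\quad(j<n),\qquad D_1m_{2n}=m'.$$
Let all other values of $D_i,E_i$ $(i>0)$ on the basis be $0$. For $i,j>0$, we have $D_iD_j=0=\binom{i+j}{i}D_{i+j}$ on $M$, and likewise for $E$. So we get two iterative HS-derivations on $\Frac\Sym_k(M)$, which we embed in an e.c.\ model. The element $m_0$ satisfies the conditions given by the words of length less than $2n$, but $D_1(E_pD_p)^nm_0=m'\neq0$. This is a contradiction.
\end{proof}

\subsection{The classification}
\begin{theorem}\label{main}
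Let $\Gamma$ be a finite labelled graph.
\begin{enumerate}
\item Suppose that $k$ has characteristic $0$. The theory of $\Gamma$-fields has a model companion if and only if $\Gamma$ is chordal and no two automorphisms are adjacent.
\item Suppose that $k$ has positive characteristic and all vertices are iterative HS-derivations. The theory of $\Gamma$-fields has a model companion if and only if $\Gamma$ is complete.
\end{enumerate}
\end{theorem}
\begin{proof}
The conditions are necessary by Lemma \ref{induced} together with Propositions \ref{cycle}, \ref{twoaut} and \ref{charp}. For a complete graph with $e$ vertices in (2), $\Gamma$-fields are the same as $\widehat{\mathbb G}_a^e$-fields. These have a model completion by \cite{Zie} and \cite[Section 4.2]{HK}.

Assume that $\Gamma$ satisfies the conditions in (1). A chordal graph has a tree-decomposition into complete parts \cite[Chapter 12]{Die}. That is, there are a finite tree and complete subgraphs $\Gamma_v\subseteq\Gamma$ indexed by its vertices, such that:
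\begin{itemize}
\item every edge of $\Gamma$ lies in some $\Gamma_v$;
\item for each vertex of $\Gamma$, the indices $v$ such that $\Gamma_v$ contains it form a non-empty subtree.
\end{itemize}
Each $\Gamma_v$ contains at most one automorphism. So it defines a block $G_v$, whose Lie algebra is abelian and spanned by the derivations in $\Gamma_v$. For an edge $e=vw$ of the tree, the intersection $\Gamma_v\cap\Gamma_w$ defines a block $G_e$. For this tree of blocks $\Tt$, the $\Tt$-fields are exactly the $\Gamma$-fields. We conclude by Theorem \ref{tree}.
\end{proof}

\section{Other systems of operators}\label{secrem}
\noindent
Theorem \ref{main} does not cover automorphisms or ordinary derivations in positive characteristic. For ordinary derivations, the proofs of Lemmas \ref{induced} and \ref{coherent} and of Proposition \ref{cycle} work in every characteristic, so chordality is necessary. We have not proved that it is sufficient, since (F1) and Lemmas \ref{extblock} and \ref{tri} use characteristic $0$.

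The proof of Lemma \ref{coherent} also applies to an arbitrary Lie algebra $L$: if the theory of $L$-fields has a model companion, then $U(L)$ is left coherent. By Theorem \ref{main} and the proof of Proposition \ref{cycle}, the converse holds in characteristic $0$ for the Lie algebras defined by finite commutation graphs. We do not know whether it holds for all finitely presented Lie algebras.

\end{document}
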